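\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Con}{\mathcal{C}}
\DeclareMathOperator{\diag}{diag}

\title{Stable physical learning arbitrarily far beyond\\ the quasistatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\bf
Self-adjusting resistor networks learn by comparing a free state with a clamped state on each edge. Experiments and simulations have shown that learning can survive when the ratio $\R$ of the learning rate to the physical relaxation rate is large, but the error then oscillates and the training time falls only as $\R^{-1/2}$. Here we prove that this survival is not general: in a network of three edges, every solution becomes unstable at large $\R$. We then add one local term to the learning rule, which extrapolates the free signal forward in time. With this term, the joint dynamics of voltages and conductances is an exact gradient flow for every network and every $\R$. All trajectories converge, oscillatory modes disappear, and for generic tasks the error decays exponentially near a solution, in a neighborhood independent of $\R$. Under an explicit condition on the initial voltages, and from arbitrary initial conductances, the error falls below any fixed threshold and stays there in a time of order $\R^{-1}$. This exponent is optimal.
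\end{quote}

\section*{Introduction}

Contrastive learning~\cite{movellan}, equilibrium propagation~\cite{ep} and coupled learning~\cite{cl,dillavou} allow a physical network to train itself. Each edge compares its states under two boundary conditions and adjusts accordingly, while physical relaxation carries information across the network. For resistor networks these methods now have a convergence theory. Without hidden nodes the contrastive function is convex, and learning converges globally~\cite{huijzer,vanwaarde} (an extension to resistor--capacitor networks is noted in Ref.~\cite{vanwaarde}). With hidden nodes, target-clamped learning reaches a stationary point along a subsequence~\cite{vanwaarde}, and small-nudge rules converge exponentially near solutions that satisfy a generic rank condition~\cite{mcginnis}. A conservation law gives further results for special circuits~\cite{conservation}. The theorems of Refs.~\cite{huijzer,vanwaarde,mcginnis,conservation} are quasistatic: every update is computed from equilibrated voltages.

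Less is known when the edges do not wait. Continual updates work at small learning rates~\cite{ernoult}. Stern, Dillavou, Miskin, Durian and Liu~\cite{source} raised the ratio $\R$ of the learning rate to the relaxation rate far above one, and found that their networks still learned. The training time fell as $\R^{-1}$ up to $\R\sim1$. Beyond that point the error oscillated and the scaling weakened to $\R^{-1/2}$. They explained this with an approximate oscillator equation, derived by supposing that every node can be nudged, and estimated the training time from the first zero of the oscillation. A separate line of work removes relaxation lags by giving neurons prospective outputs~\cite{haider,zucchet}. That approach changes the dynamics of the nodes, which in a passive network is fixed by the material.

In this work we leave the physical dynamics unchanged and ask whether fast learning can be guaranteed. We first show that the rule of Ref.~\cite{source} can fail as soon as there is one hidden node. We then give a local rule whose dynamics converges at every $\R$, with any number of hidden and target nodes, and we identify conditions under which it keeps the scaling $\R^{-1}$ as $\R\to\infty$. These guarantees concern the full nonlinear dynamics, with bounded conductances.

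Our starting point is that a contrastive network descends the power difference in some variables and ascends it in others. Such dynamics is usually stabilized by separating time scales~\cite{fiez}. An alternative is to add a quadratic form in the gradient to the saddle function. This idea is due to Brayton and Moser~\cite{brayton}, and versions of it appear in neural dynamics~\cite{seung} and minimax optimization~\cite{mescheder,hu}. We show that the resulting function is descended by a single-edge rule together with the unmodified physics, and we derive convergence rates that hold far from equilibrium.

\section*{Results}

\subsection*{Coupled learning out of equilibrium}

Consider a connected network with $N_e$ edges. Its nodes are sources, held at fixed voltages, targets $T$, with desired voltages $V_T$, and hidden nodes $H$. A vector $v$ lists the voltages of the non-source nodes. The voltage drops are $\Delta v=Dv+d$, where $D$ is the incidence matrix restricted to these nodes and $d$ is the contribution of the sources. The physical cost is $\Pw(v,G)=\frac12\sum_jG_j(\Delta v_j)^2$. Its gradient, the net resistive current out of each node, and its Hessian are
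\[
r(v,G)=B(v)G,\quad B(v)\equiv D^\top\diag(\Delta v),\qquad L(G)=D^\top\diag(G)D .
\]
The matrix $L$ is positive definite when the conductances are positive.

Two copies of the network share the conductances $G$. The free copy has voltages $v$, and the fully clamped copy has voltages $u$, with $u_T=V_T$. In units of the physical relaxation time,
\begin{equation}
M\dot v=-r(v,G),\qquad M_{HH}\,\dot u_H=-r_H(u,G).
\label{phys}
\end{equation}
The capacitance matrix $M$ may be any symmetric positive definite matrix. The simulations of Ref.~\cite{source} have $M=I$, and its experiment, with a capacitor across each edge, has $M=D^\top D$.

By linearity, the state nudged by a fraction $\eta\in(0,1]$ is $v^C=v+\eta(u-v)$. An edge can therefore recover $\Delta u_j$ from its own two voltage drops at any nudge. The rule analyzed in Ref.~\cite{source}, which we call the original rule, is
\begin{equation}
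\dot G_j=\frac{\R}{2\eta}\left[(\Delta v_j)^2-(\Delta v^C_j)^2\right].
\label{old}
\end{equation}
Real conductances have a finite range. Unless stated otherwise we confine $G$ to a box $[G_-,G_+]^{N_e}$ with $0<G_-<G_+$, by stopping any update that would leave it.

Let $v^*(G)$ and $u^*(G)$ be the equilibria of Eq.~\ref{phys}. We measure performance by the equilibrium error $\E(G)=|v^*_T-V_T|^2$, and call $G$ a \emph{solution} if $\E(G)=0$. The corresponding \emph{trained state} has $u=v=v^*(G)$. The quasistatic contrastive function $\Con(G)=\Pw(u^*,G)-\Pw(v^*,G)$ is nonnegative and vanishes exactly at solutions. The \emph{training time} $\tau_\epsilon$ is the earliest time after which $\E\le\epsilon$ holds forever, so a momentary passage through low error does not count. We always take $0<\epsilon<\E(G(0))$.

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $\R$ or $t$. All proofs are in Methods.

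\subsection*{Failure of the original rule}

Near a trained state the dynamics can be reduced exactly to the targets. For $\mathrm{Re}\,s>0$, let $W(s)$ extend target voltages at complex frequency $s$ to the hidden nodes, and let $\Lambda(s)$ be the admittance seen from the targets:
\[
W_T=I,\qquad [(sM+L)W]_H=0,\qquad \Lambda=[(sM+L)W]_T ,
\]
where subscripts select rows. Then $s$ is a growth rate of the linearized Eqs.~\ref{phys} and~\ref{old} if and only if
\begin{equation}
\det\left[s\Lambda(s)+\R\,W(s)^\top BB^\top W(s)\right]=0 .
\label{char}
\end{equation}
Without hidden nodes the matrix is $s^2M+sL+\R BB^\top$, the damped oscillator of Ref.~\cite{source}. Hidden nodes introduce the lag $W$ twice: once as the error travels to an edge, and again as the effect of the update returns.

This lag can destroy learning. Define the \emph{three-edge network} by joining one hidden node to a source at voltage $1$ (conductance $G_1$), to a source at voltage $0$ ($G_2$), and to a target with $V_T=1/2$ ($G_3$).

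\begin{result}\label{r1}
(i) Take the three-edge network with $M=I$ and any box. For all sufficiently large $\R$ and every $\eta$, every trained state in the interior of the box is linearly unstable under Eq.~\ref{old}. If Eq.~\ref{old} is run without stops, the initial states that converge to a trained state in the box have measure zero.

(ii) Take any network and a fixed initial state in which the right side of Eq.~\ref{old} is nonzero on every edge. If no corner of the box has error at most $\epsilon$, then $\tau_\epsilon\ge c$ for all large $\R$.

(iii) In any network started with $u(0)=v(0)$, Eq.~\ref{old} gives $\tau_\epsilon\ge c\R^{-1/2}$ for $\R\ge1$.
\end{result}

For unit conductances the instability sets in at $\R=1104/49\approx22.5$. It occurs although the physical landscape is convex and there are more edges than targets. In Methods we also exhibit it with capacitors across the edges, and in a network where every edge carries current. Part (ii) shows that, with bounded conductances, the time needed to \emph{remain} accurate need not vanish at all as $\R\to\infty$.

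\subsection*{A local rule that converges at every rate}

Let $t_*$ be the longest physical relaxation time, that is, the largest eigenvalue of $L(G)^{-1}M$ over the box. For $M=D^\top D$ it is the single-edge time $1/G_-$, whatever the size of the network. Fix any $\alpha>t_*$, independent of $\R$, and let each edge extrapolate its free signal by the time $\alpha$:
\begin{equation}
\dot G_j=\frac{\R}{2}\left[\Big(1+\alpha\frac{d}{dt}\Big)(\Delta v_j)^2-(\Delta u_j)^2\right].
\label{new}
\end{equation}
We call this the \emph{look-ahead rule}. It uses only the two voltage drops of edge $j$. Away from the stops it needs no differentiator, since one may set $G_j=\theta_j+\frac12\alpha\R(\Delta v_j)^2$ and update $\theta_j$ by the right side of Eq.~\ref{old} with $\eta=1$. It matters that only the free signal is extrapolated. Extrapolating both signals leaves the three-edge network unstable at large $\R$ (see Methods).

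The rule is built around the function
\begin{equation}
\Psi(G,u,v)=\Pw(u,G)-\Pw(v,G)+\frac\alpha2\,r(v,G)^\top M^{-1}r(v,G).
\label{psi}
\end{equation}
Out of equilibrium the power difference alone can be negative, as noted in Ref.~\cite{source}. The last term repairs this. It also turns the relaxation of the free copy from an ascent into a descent. Away from the stops, Eqs.~\ref{phys} and~\ref{new} are exactly
\begin{equation}
\R^{-1}\dot G=-\partial_G\Psi,\qquad M_{HH}\dot u_H=-\partial_{u_H}\Psi,\qquad(\alpha L-M)\dot v=-\partial_v\Psi .
\label{grad}
\end{equation}
Since $\alpha>t_*$, the matrix $\alpha L-M$ is positive definite, and Eq.~\ref{grad} is a gradient flow. The learning rate enters only through its metric.

\begin{result}\label{r2}
For every network, task, initial state and $\R>0$, the look-ahead rule has the following properties.

(i) The error obeys $\E\le C\Psi$, and for almost every $t$, including at the stops,
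\begin{equation}
-\dot\Psi=\R^{-1}|\dot G|^2+\dot u^\top M\dot u+\dot v^\top(\alpha L-M)\dot v .
\label{diss}
\end{equation}

(ii) The trajectory converges to a single rest point. The rest points are the states $(G,u^*,v^*)$ for which $G$ is stationary under quasistatic descent of $\Con$ in the box. Local minima of $\Psi$ correspond exactly to local minima of $\Con$.

(iii) The limit is a trained state if none of its conductances equals $G_-$. It is always a trained state in the three-edge network, and in any network without hidden nodes whose box contains a solution.

(iv) At every rest point in the interior of the box, the linearized dynamics has only real eigenvalues. In general this fails for $\alpha<t_*$.
\end{result}

Fast learning thus creates no limit cycles and no new local minima. The two general criteria in (iii) are known in the quasistatic limit~\cite{huijzer,vanwaarde}, and (ii) carries them to every $\R$. Local exponential convergence, established quasistatically for small-nudge rules in Ref.~\cite{mcginnis}, also holds uniformly in the rate.

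\begin{result}\label{r3}
Suppose the desired voltages differ from one another and from the source voltages. Every trained state in the interior of the box has a neighborhood, independent of $\R$, from which the look-ahead rule gives
\begin{equation}
\E(t)\le C\,\Psi(0)\,e^{-c\min(1,\R)\,t}\qquad\text{for all }\R>0\text{ and }t\ge0 .
\label{local}
\end{equation}
\end{result}

\subsection*{Training faster than physical relaxation}

The rate in Eq.~\ref{local} saturates at $\R\sim1$. To go faster, we start both copies in the same state $\hat v$, with $\hat v_T=V_T$. This needs no access to hidden nodes: one lets both copies equilibrate with their targets clamped, and releases the free copy when training starts. As in Ref.~\cite{source}, the initial equilibration is not counted as training. At large $\R$ the conductances then rearrange to make $\hat v$ an equilibrium before the voltages have time to leave it.

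Call $\hat v$ \emph{sustainable} if $r(\hat v,\hat G)=0$ for some $\hat G$ in the box. The rule does not need to know $\hat G$, and there is a simple test for its existence. Call $\hat v$ \emph{extremum-free} if every non-source node has a strictly higher and a strictly lower neighbor. An extremum-free state is sustained by some $\hat G$ in the interior of the box whenever
\begin{equation}
\frac{G_+}{G_-}>N_e\,\frac{\max_j|\Delta\hat v_j|}{\min_j|\Delta\hat v_j|},
\label{range}
\end{equation}
where $j$ runs over edges with nonzero drop. In a clamped equilibrium, any hidden node that carries current has both kinds of neighbor automatically. If all hidden nodes carry current, only the targets need to be checked.

\begin{result}\label{r4}
Run the look-ahead rule from $u(0)=v(0)=\hat v$ and any $G(0)$ in the box, and suppose that $\hat v$ is sustained by $\hat G$.

(i) There is a time $t_0>0$, independent of $\R$, such that for all $\R>0$ and $t>0$,
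\begin{equation}
\Psi(t)\le\frac{|G(0)-\hat G|^2}{\R\,\min(t,t_0)} .
\label{convex}
\end{equation}

(ii) If $\hat v$ is extremum-free and $\hat G$ is in the interior of the box, then for all sufficiently large $\R$ and all $t\ge0$,
\begin{equation}
\E(t)\le C\left(e^{-c\R t}+\R^{-2}e^{-ct}\right).
\label{fast}
\end{equation}
In particular, $\tau_\epsilon\le C\R^{-1}\log(C/\epsilon)$ once $\R\ge C\epsilon^{-1/2}$, with $C$ independent of $\epsilon$.

(iii) For every sustainable $\hat v$ and fixed $\epsilon$, we have $c\R^{-1}\le\tau_\epsilon\le C\R^{-1}$ for all large $\R$. The lower bound holds for any rule with $|\dot G|\le C\R$.
\end{result}

The initial error need not be small, and the numbers of targets and hidden nodes are arbitrary. The gain is not due to the preparation alone, since by Result~\ref{r1}(iii) the original rule needs a time at least $c\R^{-1/2}$ from the same state. Both rules move the conductances at speeds of at most order $\R$.

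\section*{Discussion}

The oscillations and the $\R^{-1/2}$ law found in Ref.~\cite{source} are not forced on a learning network by its slow physics. They can be removed by one local term, which also cures an instability that the oscillator picture misses. From a sustainable initial state, the training time then stays inversely proportional to the learning rate however far the system is driven past the quasistatic limit.

The gradient structure extends beyond linear circuits. For $\Pw=\sum_jG_jf_j(\Delta v_j)$ with smooth $f_j$, replace each halved squared drop in Eq.~\ref{new} by $f_j$ of that drop. The derivation of Eq.~\ref{grad} is unchanged, with $L$ the Hessian at the free state, and $\Psi$ decreases wherever $\alpha L-M$ is positive definite. The same identity holds for several tasks if each has its own pair of copies and their updates are added.

The results have limits. With hidden nodes, the network can stop at a nonzero error with some conductance at its floor, just as in the quasistatic limit. The $\R^{-1}$ law is proved only from sustainable states, and Eq.~\ref{fast} allows a residual error of order $\R^{-2}$ that decays at the physical rate. The constants depend on the network, the task and $\alpha$. We have assumed continuous, noise-free updates and fixed inputs. Noise in the look-ahead term, and rapid switching between tasks on a single pair of copies, remain to be analyzed.

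\section*{Materials and Methods}

\subsection*{Bounded conductances}

Both rules have the form $\dot G=-\R\tilde g$. Here $g$ is a polynomial function of the state, once $\dot v$ is eliminated by Eq.~\ref{phys}. The stopped version is $\tilde g_j=0$ if $G_j=G_-$ and $g_j>0$, or if $G_j=G_+$ and $g_j<0$, and $\tilde g_j=g_j$ otherwise. A Lipschitz vector field projected in this way onto a convex polyhedron has unique absolutely continuous solutions~\cite{dupuis}. Our fields are locally Lipschitz, and Eq.~\ref{phys} is linear in the voltages with bounded coefficients, so solutions exist for all time. Differential relations below hold almost everywhere.

Checking each component gives, for every $G'$ in the box,
\begin{equation}
g\cdot\tilde g=|\tilde g|^2,\qquad \tilde g\cdot(G-G')\ge g\cdot(G-G').
\label{proj}
\end{equation}
The map $v^*(G)$ is smooth on the box, so $\sqrt{\E}$ is Lipschitz. Reaching the threshold therefore requires
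\begin{equation}
|G(\tau_\epsilon)-G(0)|\ge c\left(\sqrt{\E(G(0))}-\sqrt\epsilon\right).
\label{travel}
\end{equation}

\subsection*{Dynamics of the original rule}

Write $w=u-v$. Eq.~\ref{old} becomes $\dot G_j=-\R[\Delta v_j(Dw)_j+\frac\eta2(Dw)_j^2]$. Let $x$ and $\delta G$ be the deviations of $v$ and $G$ from a trained state. A linear mode proportional to $e^{st}$ obeys
\[
(sM+L)x=-B\,\delta G,\qquad w=-Wx_T,\qquad s\,\delta G=-\R B^\top w .
\]
For $\mathrm{Re}\,s>0$, the matrix $sM+L$ and its hidden block have positive definite Hermitian parts. They and the Schur complement $\Lambda$ are thus invertible, and a nonzero mode has $x_T\ne0$. By symmetry, $W^\top(sM+L)x=\Lambda x_T$. Multiplying the first equation by $sW^\top$ shows that $x_T$ is a null vector of the matrix in Eq.~\ref{char}. Conversely, given a null vector $\xi$, put $w=-W\xi$ and define $\delta G$ and $x$ by the other two equations. Then $\Lambda x_T=\Lambda\xi$, so $x_T=\xi$ and we have a mode.

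We use the Routh--Hurwitz criterion in the following form. A quartic $s^4+k_1s^3+k_2s^2+k_3s+k_4$ with positive coefficients and $k_1k_2>k_3$ has two roots with positive real part if
\begin{equation}
k_1^2k_4>k_3(k_1k_2-k_3),
\label{routh}
\end{equation}
and none if the inequality is reversed.

\emph{Proof of Result~\ref{r1}(i).} The solutions of the three-edge network are given by $G_1=G_2$. Put $a=G_1+G_2$ and $b=G_3$, and list the hidden node first. Then
\[
BB^\top=\diag(\tfrac12,0),\qquad W=\Big(\frac{b}{s+a+b},\,1\Big)^\top,\qquad\Lambda=\frac{s^2+(a+2b)s+ab}{s+a+b}.
\]
Eq.~\ref{char} reduces to
\begin{equation}
s^4+(2a+3b)s^3+(a^2+4ab+2b^2)s^2+ab(a+b)s+\tfrac12\R b^2=0 .
\label{quartic}
\end{equation}
Here $k_1k_2>k_3$, and only $k_4$ depends on $\R$. Hence Eq.~\ref{routh} holds throughout the box for large $\R$. For $a=2$ and $b=1$ it reads $49\R/2>552$.

Without stops the flow is smooth. By the center-stable manifold theorem~\cite{shub}, each of these unstable states has a neighborhood in which all orbits that never leave lie on a $C^1$ submanifold of positive codimension. Finitely many such neighborhoods cover the compact set of trained states in the box. An orbit converging to one of these states lies on one of the submanifolds at some integer time. The flow maps are diffeomorphisms on their domains, so the initial states in question lie in a countable union of null sets.

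\emph{Proof of Result~\ref{r1}(ii) and (iii).} On $0\le t\le1$, Eq.~\ref{phys} bounds the voltages and their velocities independently of $\R$. In case (ii), there is therefore an $\R$-independent $t_1>0$ up to which each bracket in Eq.~\ref{old} keeps its sign and at least half its initial size. For large $\R$, $G(t_1)$ is a corner of the box, so $\tau_\epsilon\ge t_1$. In case (iii), $|w|\le Ct$ and so $|G(t)-G(0)|\le C\R t^2$ for $t\le1$. Eq.~\ref{travel} gives the claim.

\emph{Other unstable cases.} With $M=D^\top D$, Eq.~\ref{char} for the three-edge network is
\[
6s^3+(5a+2b)s^2+\left[a(a+b)+\tfrac12\R\right]s+\tfrac12\R b=0 .
\]
A cubic with positive coefficients is unstable when the product of its outer coefficients exceeds that of its inner ones. This happens at large $\R$ if $4b>5a$.

If both signals are extrapolated, $\R$ is replaced by $\R(1+\alpha s)$ in Eq.~\ref{quartic}. Three roots are then asymptotic to the cube roots of $-\alpha\R b^2/2$, and two of these have positive real part.

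For an example with current on every edge, take $M=I$, unit conductances, and a chain of two hidden nodes followed by a target. Join the first hidden node to sources at $13$ and $-6$, and join the target to a source at $0$. The equilibrium is $(3,2,1)$, which solves the task $V_T=1$. With $Q=s^2+5s+5$ we have $W=(1,s+3,Q)^\top/Q$, and
\begin{align*}
Q^2\,W^\top BB^\top W&=181+(s+2)^2+(s^2+4s+2)^2+Q^2\\
&=2(s^4+9s^3+28s^2+35s+107).
\end{align*}
Eq.~\ref{routh} reads $8667>7595$, so this function has zeros with positive real part. Dividing Eq.~\ref{char} by $\R$ and applying Rouch\'e's theorem gives growth rates near those zeros for all large $\R$.

\subsection*{Gradient structure and convergence}

From now on we use the look-ahead rule. Put $z=M^{-1}r(v,G)=-\dot v$ and $\bar v=(u+v)/2$. Differentiating Eq.~\ref{psi} gives $\partial_{u_H}\Psi=r_H(u,G)$, $\partial_v\Psi=(\alpha L-M)z$, and
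\begin{equation}
g\equiv\partial_G\Psi=B(\bar v)^\top w+\alpha B(v)^\top z .
\label{g}
\end{equation}
In components, $g_j=\frac12(\Delta u_j)^2-\frac12(\Delta v_j)^2-\alpha\Delta v_j(D\dot v)_j$. Thus Eq.~\ref{new} is $\dot G=-\R g$, which proves Eq.~\ref{grad}.

\emph{Proof of Result~\ref{r2}(i).} The chain rule and Eq.~\ref{proj} give Eq.~\ref{diss}. Since $\alpha L-M\succeq(\alpha/t_*-1)M$ on the box,
\begin{equation}
-\dot\Psi\ge\R|\tilde g|^2+c\left(|\dot u|^2+|z|^2\right).
\label{diss2}
\end{equation}
Using $\Pw(u,G)-\Pw(v,G)=w^\top Mz+\frac12w^\top Lw$ and completing the square,
\[
\Psi=\frac1{2\alpha}\left[(w+\alpha z)^\top M(w+\alpha z)+w^\top(\alpha L-M)w\right].
\]
Consequently
\begin{equation}
c\left(|w|^2+|z|^2\right)\le\Psi\le C\left(|w|^2+|z|^2\right).
\label{size}
\end{equation}
We also have the identities
\begin{equation}
v-v^*=L^{-1}Mz,\qquad u-v^*=w+L^{-1}Mz,\qquad M_{HH}\dot u_H=-(Mz+Lw)_H .
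\label{ident}
\end{equation}
With $\phi=\sqrt\Psi$ they imply
\begin{equation}
|v-v^*|+|u-v^*|+|\dot v|+|\dot u|\le C\phi .
\label{control}
\end{equation}
Since $u_T=V_T$, this gives $\E\le C\Psi$. Because $\Psi$ does not increase, it also shows that the voltages and $g$ stay bounded, uniformly in $\R$ and $t$.

\emph{Proof of (ii).} At rest $u=u^*$ and $v=v^*$. Expanding about these equilibria gives the exact decomposition
\[
\Psi=\Con(G)+\tfrac12(u-u^*)^\top L(u-u^*)+\tfrac12(v-v^*)^\top(\alpha LM^{-1}L-L)(v-v^*).
\]
Both quadratic forms are positive definite, because $\alpha L\succ M$ implies $\alpha M^{-1}\succ L^{-1}$. Hence $g=\partial_G\Con$ at equilibrium, and the statements on rest points and local minima follow.

For convergence, fix $\R$ and write $X=(G,u_H,v)$. The slope $\mu=|(\tilde g,\partial_{u_H}\Psi,\partial_v\Psi)|$ is lower semicontinuous. It is the least norm of a subgradient of the function that equals $\Psi$ on the box and $+\infty$ outside. The bounded trajectory has an accumulation point $X_\infty$, and $\Psi$ decreases to $\Psi_\infty=\Psi(X_\infty)$.

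We use the \L ojasiewicz inequality for subanalytic functions that are continuous on a closed domain~\cite[Theorem 3.1]{bolte}. It states that near a critical point $X_\infty$ one has $|\Psi-\Psi_\infty|^\beta\le K\mu$ for some $\beta\in[0,1)$ and $K>0$. Near a noncritical point the same bound follows from lower semicontinuity. Eq.~\ref{diss} gives $-\dot\Psi\ge k\mu|\dot X|$, where $k>0$ may depend on $\R$. If $\Psi$ reaches $\Psi_\infty$, the motion stops. Otherwise, while $X$ is near $X_\infty$,
\[
|\dot X|\le-\frac{K}{k(1-\beta)}\,\frac{d}{dt}(\Psi-\Psi_\infty)^{1-\beta}.
\]
Start at a late time when $X$ is close to $X_\infty$. This inequality makes the remaining path too short to leave the neighborhood. The path thus has finite length and converges to $X_\infty$. Finally, $\int\mu^2dt<\infty$ and lower semicontinuity give $\mu(X_\infty)=0$.

\emph{Proof of (iii).} At a rest point with no conductance at $G_-$, every $g_j\le0$. Then $\Con=G\cdot g\le0$, so $\Con=0$. Without hidden nodes, $\Con(G)=\max_v[\Pw(V_T,G)-\Pw(v,G)]$ is a maximum of linear functions. It is convex, so its stationary points are global minima.

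In the three-edge network, suppose a rest point has free output $y=G_1/(G_1+G_2)>1/2$. The clamped hidden voltage lies strictly between $1/2$ and $y$, so $g_1>0>g_2$. Rest then requires $G_1=G_-$ and $G_2=G_+$, which contradicts $y>1/2$. The case $y<1/2$ is symmetric.

\emph{Proof of (iv).} By Eq.~\ref{grad}, the Jacobian at an interior rest point is $-\Gamma^{-1}\partial^2\Psi$, where $\Gamma=\diag(\R^{-1}I,M_{HH},\alpha L-M)$ is positive definite. It is similar to a symmetric matrix, so its eigenvalues are real. For sharpness, join one target with $V_T=1/2$ to sources at $0$ and $1$, with $M=1$. At a solution with $\lambda=G_1+G_2$, the nonzero eigenvalues obey $s^2+(\lambda+\alpha\R/2)s+\R/2=0$. At $\R=2\lambda/\alpha$ the discriminant is $4\lambda(\lambda-1/\alpha)$. If $0<\alpha<t_*=1/(2G_-)$, it is negative for solutions close to the floor.

\subsection*{Exponential convergence at all rates}

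Let $\hat G$ be a solution in the interior of the box, with equilibrium $\hat v$. Let $\rho$ be its distance from the boundary of the box, and let $\ell$ be the diameter of the box. For any nonzero vector $p$, the point $G'=\hat G-\rho p/|p|$ is in the box. Eq.~\ref{proj} gives $\ell|\tilde g|\ge g\cdot(G-G')$, and hence
\begin{equation}
\ell|\tilde g|\ge\rho|p|+p\cdot(G-\hat G)-\ell|g-p| .
\label{slater}
\end{equation}
This also holds for $p=0$. It is valid for every $G$ in the box, so we will only need to keep the voltages close to their trained values.

Under the hypothesis of Result~\ref{r3}, there is $\sigma>0$ such that
\begin{equation}
|B(\hat v)^\top w|+|(L(G)w)_H|\ge\sigma|w|\qquad\text{for all }w\text{ and all }G\text{ in the box}.
\label{coercive}
\end{equation}
By compactness, it is enough to show that $w=0$ when the left side vanishes. In that case $(Dw)_j=0$ on every edge with $\Delta\hat v_j\ne0$. Fix a target and consider all nodes that share its voltage in $\hat v$. This set contains no source and no other target. The sum of $Lw$ over the set is a signed sum of $G_j(Dw)_j$ over the edges leaving it, and each of these terms is zero. Since $(Lw)_H=0$, the vector $Lw$ vanishes at the target too. This holds for every target, so $Lw=0$ and $w=0$.

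Now suppose that $u$ and $v$ lie within a distance $\delta\le1$ of $\hat v$. Take $p=B(\bar v)^\top w$. With constants independent of $\delta$, Eqs.~\ref{g}, \ref{ident} and~\ref{coercive} give
\begin{align*}
|g-p|&\le C|z|,\\
|p|&\ge(\sigma-C\delta)|w|-C(|z|+|\dot u|),\\
p\cdot G&=w^\top Mz+\tfrac12w^\top Lw\ge-C|z|,\\
p\cdot\hat G&=w^\top L(\hat G)(\bar v-\hat v)\le C\delta|w| .
\end{align*}
Insert these into Eq.~\ref{slater} and fix $\delta$ small. The result is $|w|\le C(|\tilde g|+|z|+|\dot u|)$. Eqs.~\ref{diss2} and~\ref{size} then yield
\begin{equation}
\dot\Psi\le-c\min(1,\R)\,\Psi
\label{pl}
\end{equation}
for as long as both voltage vectors stay within $\delta$ of $\hat v$.

\emph{Proof of Result~\ref{r3}.} Start with both voltage vectors within $\delta/2$ of $\hat v$, and consider times before either reaches distance $\delta$. If $\R\ge1$, Eqs.~\ref{control} and~\ref{pl} bound their displacement by $C\int\phi\,dt\le C\phi(0)$. If $\R\le1$, Eqs.~\ref{diss} and~\ref{pl} give, while $\Psi>0$,
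\[
|\dot G|\le\sqrt{\R}\,\frac{-\dot\Psi}{\sqrt{-\dot\Psi}}\le\frac{-\dot\Psi}{\sqrt{c\Psi}}=-C\dot\phi .
\]
(If $\Psi$ vanishes, the state is at rest.) So $G$ moves by at most $C\phi(0)$. The same is true of $v^*(G)$ and, by Eq.~\ref{control}, of $u$ and $v$. In both cases, taking $\phi(0)$ below an $\R$-independent constant keeps the displacement under $\delta/4$. Eq.~\ref{pl} then holds for all time, and Eq.~\ref{local} follows.

\subsection*{Training time far from equilibrium}

We first justify the test in Eq.~\ref{range}. In an extremum-free state, each edge with nonzero drop extends in both directions to a strictly descending path from a source to a source. Choose one path for each such edge and send a unit current down it. The total current is conserved at every non-source node. On each edge with nonzero drop it runs downhill, with magnitude $n_j$ between $1$ and $N_e$. The conductances $\hat G_j=\kappa n_j/|\Delta\hat v_j|$ therefore sustain $\hat v$ for any $\kappa>0$, with arbitrary values on the remaining edges. Eq.~\ref{range} allows all of them to be placed strictly inside the range.

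\emph{Proof of Result~\ref{r4}(i).} We adapt the standard estimate for convex gradient flows. At fixed voltages, $\Psi$ is a linear function of $G$ plus a nonnegative quadratic form, so it is convex in $G$. By Eq.~\ref{proj},
\begin{equation}
\frac{d}{dt}\frac{|G-\hat G|^2}{2\R}\le-g\cdot(G-\hat G)\le-\Psi(G,u,v)+\Psi(\hat G,u,v).
\label{fejer}
\end{equation}
Put $J(t)=\int_0^t\Psi\,dt'$, with $\Psi$ evaluated along the trajectory. Since $r(v,\hat G)=L(\hat G)(v-\hat v)$, Eqs.~\ref{size} and~\ref{control} and the Cauchy--Schwarz inequality give
\[
\Psi(\hat G,u,v)\le C\left(|u-\hat v|^2+|v-\hat v|^2\right)\le A\Big(\int_0^t\phi\,dt'\Big)^2\le A\,tJ(t),
\]
with $A$ independent of $\R$. Integrating Eq.~\ref{fejer}, and using that $J$ is nondecreasing,
\[
J(t)\le\frac{|G(0)-\hat G|^2}{2\R}+\frac{At^2}{2}J(t).
\]
For $t\le t_0\equiv A^{-1/2}$ this gives $J(t)\le|G(0)-\hat G|^2/\R$. Because $\Psi$ does not increase, $\Psi(t)\le J(t)/t$, and $\Psi(t)\le\Psi(t_0)$ for $t\ge t_0$. This proves Eq.~\ref{convex}.

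\emph{Proof of (ii).} Every non-source node is joined to a source by a path of edges with nonzero drop. If $B(\hat v)^\top z=0$, then $Dz$ vanishes along these paths, so $z=0$. Hence $|B(\hat v)^\top z|\ge\sigma|z|$ for some $\sigma>0$. In particular Eq.~\ref{coercive} holds, and with it Eq.~\ref{pl}.

While the voltages are within $\delta$ of $\hat v$, apply Eq.~\ref{slater} a second time, now with $p=\alpha B(v)^\top z$. We have $|g-p|\le C|w|$, $|p|\ge(\alpha\sigma-C\delta)|z|$, and
\[
p\cdot(G-\hat G)=\alpha z^\top Mz-\alpha z^\top L(\hat G)(v-\hat v)\ge-C\delta|z| .
\]
After decreasing $\delta$ if necessary, $|z|\le C(|\tilde g|+|w|)$, and so $\Psi\le C(|\tilde g|^2+|w|^2)$.

Put $q(t)=\int_0^t\phi\,dt'$. Since $w(0)=0$, Eq.~\ref{control} gives $|w|\le Cq$. Eq.~\ref{diss2} now implies $\dot\Psi\le-\R(c\Psi-Cq^2)$. As $q$ is nondecreasing, integrating and taking the square root yields
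\begin{equation}
\dot q(t)=\phi(t)\le\phi(0)e^{-c\R t}+Cq(t).
\label{gronwall}
\end{equation}
Take $\R\ge1$. For $t\le1$, Gr\"onwall's inequality gives $q\le C\phi(0)/\R$, and Eq.~\ref{gronwall} gives
\[
\phi(t)\le\phi(0)\left(e^{-c\R t}+C/\R\right).
\]
In particular $\phi(1)\le C\phi(0)/\R$. For $t\ge1$, Eq.~\ref{pl} then gives
\[
\phi(t)\le C\phi(0)\,\R^{-1}e^{-ct}.
\]
Thus $q\le C\phi(0)/\R$ up to the first time that a voltage vector reaches distance $\delta$ from $\hat v$. The voltage displacement is at most $Cq$, and $\phi(0)$ is bounded over all $G(0)$ in the box. For large $\R$ the displacement stays below $\delta/2$, so that time never arrives. Both bounds on $\phi$ therefore hold on their full intervals, and $\E\le C\phi^2$ gives Eq.~\ref{fast}. Requiring each of its terms to be at most $\epsilon/2$ gives the bound on $\tau_\epsilon$.

\emph{Proof of (iii).} Eq.~\ref{convex} and $\E\le C\Psi$ give $\tau_\epsilon\le C/(\epsilon\R)$ as soon as this time is below $t_0$. For the lower bound, Eq.~\ref{travel} gives $\tau_\epsilon\ge c/\R$ whenever $|\dot G|\le C\R$. The look-ahead rule satisfies this condition because $g$ is bounded.

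\end{document}
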